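\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal Lieb-Thirring type inequalities]{Optimal Lieb-Thirring type
inequalities for magnetic Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Constant magnetic field, Landau levels, complex eigenvalues,
Lieb-Thirring type inequalities.}
\subjclass[2020]{35P15, 47A75, 47A55.}

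\begin{document}

\begin{abstract}
Let $H_0$ be the Schr\"odinger operator with constant magnetic field on
$L^2(\R^{2d+1})$, and let $V$ be a complex potential. For the class of
potentials studied by Sambou, we find the largest weight for which the
eigenvalues of $H_0+V$ obey a Lieb-Thirring type inequality. This gives the
optimal powers of the distance to the essential spectrum and of the distance
to the Landau levels, the optimal decay at infinity, and an additional
logarithmic factor, which is optimal too. The result is a case of an
inequality for mixed Lebesgue norms, which also covers unbounded potentials
in $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and $b>0$. We write the points of $\R^{2d+1}$ as
$\mathbf x=(X,t)$, with $X=(x_1,y_1,\dots,x_d,y_d)$, and we set
$D_\nu=-i\partial_\nu$ and
\[
H_{0,\perp}=\sum_{j=1}^d\Big\{\big(D_{x_j}+\tfrac b2y_j\big)^2
+\big(D_{y_j}-\tfrac b2x_j\big)^2\Big\},\qquad H_0=H_{0,\perp}+D_t^2 .
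\]
The Landau levels $\Lambda_k=b(d+2k)$, $k\in\N=\{0,1,\dots\}$, are the
eigenvalues of $H_{0,\perp}$ and the thresholds of
$\sigma(H_0)=[\Lambda_0,\infty)$. They form a set $E$.

We study the form sum $H=H_0+V$, where $V$ is complex. All our potentials are
relatively form compact, see \eqref{form}. Hence the spectrum of $H$ outside
$[\Lambda_0,\infty)$ is a set $\sigma_d(H)$ of isolated eigenvalues of finite
algebraic multiplicity. Sums over $\sigma_d(H)$ take this multiplicity into
account. The position of an eigenvalue is measured by
\[
\delta(\lambda)=\dist\big(\lambda,[\Lambda_0,\infty)\big)\ \le\
\rho(\lambda)=\dist(\lambda,E).
\]

Our starting point is the class of potentials such that
\begin{equation}\label{class}
|V(\mathbf x)|\le F(\mathbf x)G(t),\qquad 0\le F\in L^p(\R^{2d+1}),\quad
0\le G\in(L^2\cap L^\infty)(\R).
\end{equation}
Put $\mathcal K=\|F\|_p^p(\|G\|_2+\|G\|_\infty)^p$. For bounded $V$,
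$p\ge2[d/2]+2$, $0<\ve<1$ and $\gamma>d+\frac32$, Sambou
\cite[Theorem 2.1]{Sa} proved that
\begin{equation}\label{sambou}
\sum_{\lambda\in\sigma_d(H)}
\frac{\delta(\lambda)^{\frac p2+1+\ve}\rho(\lambda)^{(\frac p4-1+\ve)_+}}
{(1+|\lambda|)^\gamma}
\le C\,\mathcal K\,(1+\|V\|_\infty)^{d+\frac p2+\frac32+\ve},
\end{equation}
and he observed that the exponents are not optimal for certain real
potentials. We determine the optimal weight in this inequality.

To our knowledge, \eqref{sambou} is the best bound available so far for this
class. It was carried over to Pauli operators in \cite{Sa2}, and eigenvalues
accumulating at the Landau levels were produced in \cite{Sa3} for rapidly
decaying potentials. Individual eigenvalues in a magnetic field are estimated
in \cite{CK}. Much more is known for $b=0$, where there is only one threshold:
see \cite{FLLS,DHK,Ha} for sums bounded by $\int|V|^p$, and \cite{FS,Fr} for
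sums bounded by other powers of this integral. For $b=0$ and $V\in L^p$, the
optimal weight involves a logarithmic \emph{loss} \cite{BS,Bo,BP}. We find such
a loss in the magnetic case too. For the class \eqref{class} with $p>2$, on
the contrary, there is a logarithmic \emph{gain}.

As in \cite{DHK,Sa}, we view the eigenvalues as zeros of a determinant. We do
not use conformal maps or the theorem of Borichev, Golinskii and Kupin
\cite{BGK}. We apply Green's formula with an explicit subharmonic weight
adapted to all the Landau levels at once. The determinant is that of a power
of the Birman-Schwinger operator $K$, a device borrowed from resonance
counting \cite{Zw}, and the endpoint exponents are reached by truncating $V$
in the manner of Aizenman and Lieb \cite{AL}. The logarithm is gained by
estimating the eigenvalues of $K$ rather than its singular values. Up to a
remainder, $K$ is the sum of two Volterra operators, which describe waves
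moving up and down the field lines. Each is made small by its own similarity,
and their product is small on average over the energy. The lower bounds rest
on long imaginary barriers, as in \cite{BS,GS}.

Section 2 states the results. Section 3 contains the resolvent estimates, and
Section 4 the determinant and the weight. The upper bounds are proved in
Section 5 and the lower bounds in Section 6.

\section{Main Results}

\subsection{The class \eqref{class}}

\begin{theo}\label{T1}
Let $p\ge2$, $p>d+\frac12$, and let $V$ satisfy \eqref{class}. Put $a=p/2$ if
$p>2$ and $a=0$ if $p=2$, and let
$\mathcal E=\min\{\|V\|_\infty,\|V\|_p^{p/(p-d-1/2)}\}$. If $\gamma>d$,
$\alpha\ge0$ and $\alpha>d+1-p$, then
\begin{equation}\label{main1}
\sum_{\lambda\in\sigma_d(H)}
\frac{\delta(\lambda)^{\frac p2}\,\rho(\lambda)^{\frac p4-\frac12}}
{(1+|\lambda|)^\gamma}\,
\log^a\Big(\frac{e\rho(\lambda)}{\delta(\lambda)}\Big)
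\le C\,\mathcal K\,(1+\mathcal E)^\alpha ,
\end{equation}
where $C=C(p,b,d,\gamma,\alpha)$.
\end{theo}

The potential need not be bounded, and $\alpha=0$ is allowed when $p>d+1$.
On $\sigma_d(H)$ we have $\rho\le\|V\|_\infty+b$, and the numerator in
\eqref{sambou} is at most $\delta^{p/2}\rho^{p/4-1/2}$ times a power of $\rho$
with exponent in $(0,\frac52)$. So \eqref{main1} implies \eqref{sambou}.

Suppose that eigenvalues $\lambda_n$ converge to a point of
$(\Lambda_0,\infty)\setminus E$. Then \eqref{main1} gives
\[
\sum_n|\im\lambda_n|^{\frac p2}\,\big|\log|\im\lambda_n|\big|^{a}<\infty ,
\]
whereas \eqref{sambou} requires the exponent $\frac p2+1+\ve$. For $d=1$ and
$p=2$ this is the Blaschke condition. If the $\lambda_n$ converge
non-tangentially to $\Lambda_k$, we get
$\sum_n|\lambda_n-\Lambda_k|^{\frac{3p}4-\frac12}<\infty$.

Together with Theorem \ref{T3} below, Theorem \ref{T1} settles the case of
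power weights.

\begin{cor}
Let $p\ge2$, $p>d+\frac12$ and $s_1,s_2,\gamma\in\R$. The bound
\[
\sum_{\lambda\in\sigma_d(H)}\delta(\lambda)^{s_1}\rho(\lambda)^{s_2}
(1+|\lambda|)^{-\gamma}\le C\,\mathcal K
\]
holds with one constant $C$ for all $V$ satisfying \eqref{class} and
$\|V\|_\infty\le b$ if and only if
\[
s_1\ge\tfrac p2,\qquad s_1+s_2\ge\tfrac{3p}4-\tfrac12,\qquad\gamma>d .
\]
\end{cor}

\subsection{Mixed norms}

Let $\|V\|_{q,p}$ be the $L^q(\R)$ norm of
$t\mapsto\|V(\cdot,t)\|_{L^p(\R^{2d})}$. For $p\ge2$ and $1\le q\le p$, put
\[
r=\frac pq,\quad s=p+1-r,\quad\theta=\frac r2-1,\quad
\kappa=s+\theta=p-\frac r2,\quad\gamma_0=d+\Big(1-\frac r2\Big)_+ .
\]
Note that $s,\kappa\ge1$, and that $s=1$ only for $q=1$. Define
\begin{equation}\label{omega}
\omega(\delta,\rho)=\delta^s\rho^\theta\log^a\frac{e\rho}\delta,\qquad
a=\begin{cases}0,&q=1,\\ r-1,&1<q<p,\\ \text{any number}<-1,&q=p,\end{cases}
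\end{equation}
and abbreviate $\omega(\lambda)=\omega(\delta(\lambda),\rho(\lambda))$.

\begin{theo}\label{T2}
Let $p\ge2$ and $1\le q\le q_1\le p$, with $\kappa_1:=p-\frac p{2q_1}>d$.
Assume that $\mathcal N:=(\|V\|_{q,p}+\|V\|_{q_1,p})^p$ is finite, and let
$\mathcal E=\min\{\|V\|_\infty,\|V\|_{q_1,p}^{p/(\kappa_1-d)}\}$. If
$\gamma>\gamma_0$, $\alpha\ge0$ and $\alpha>d+\frac12-\kappa_1$, then
\begin{equation}\label{main2}
\sum_{\lambda\in\sigma_d(H)}\frac{\omega(\lambda)}{(1+|\lambda|)^\gamma}
\le C\,\mathcal N\,(1+\mathcal E)^\alpha ,
\end{equation}
where $C$ depends only on $b$, $d$ and the exponents.
\end{theo}

Theorem \ref{T1} is the case $\frac1q=\frac1p+\frac12$, $q_1=p$. Indeed, then
$r=\frac p2+1$, and \eqref{class} gives $\|V\|_{q,p}\le\|F\|_p\|G\|_2$ and
$\|V\|_p\le\|F\|_p\|G\|_\infty$. The choice $q=q_1=p$ removes $G$ altogether.

\begin{cor}
If $p>d+1$, $\gamma>d+\frac12$ and $\ve>0$, then for all $V\in L^p(\R^{2d+1})$,
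\[
\sum_{\lambda\in\sigma_d(H)}
\frac{\delta(\lambda)^p\,(1+|\lambda|)^{-\gamma}}
{\rho(\lambda)^{1/2}\log^{1+\ve}\big(e\rho(\lambda)/\delta(\lambda)\big)}
\le C\int|V|^p\,d\mathbf x .
\]
\end{cor}

\subsection{Optimality}

Call a continuous function $\tilde\omega>0$ on $\{0<\delta\le\rho\}$
\emph{regular} if it changes by a bounded factor when its arguments change by
factors in $[\frac12,2]$.

\begin{theo}\label{T3}
Let $p\ge2$, $1\le q\le p$, $\gamma\in\R$, and let $\tilde\omega$ be regular.
Assume that
\begin{equation}\label{hyp}
\sum_{\lambda\in\sigma_d(H)}
\frac{\tilde\omega(\delta(\lambda),\rho(\lambda))}{(1+|\lambda|)^\gamma}
\le C\,(\|V\|_{q,p}+\|V\|_p)^p
\end{equation}
for all compactly supported $V$ with $\|V\|_\infty\le b$.

\textup{(i)} If $q<p$, then $\tilde\omega\le C'\omega$ for $\rho\le2b$.
Moreover $\gamma>d$ and $\gamma\ge\gamma_0$.

\textup{(ii)} If $q=p$, then $\gamma>\gamma_0$ and
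$\int_\delta^b\tilde\omega(\delta,\rho)\rho^{-1/2}d\rho\le C'\delta^p$ for
$\delta<b$. In particular one cannot take $a=-1$ in \eqref{omega}.

For $\frac1q=\frac1p+\frac12$, \textup{(i)} remains true if the right side of
\eqref{hyp} is replaced by $C\mathcal K$.
\end{theo}

Thus the weight in \eqref{main1}, with its logarithm, is the largest possible
one, and the range $\gamma>d$ is exact. Two points are left open. We do not
decide whether the factor $(1+\mathcal E)^\alpha$ is needed when
$\kappa_1\le d+\frac12$. In the range of \eqref{sambou} this concerns only
$p=d+1$ with $d$ odd, where $\alpha$ is arbitrarily small. Nor do we decide
the endpoint $\gamma=\gamma_0$ for $q<p<2q$, a range which does not occur in
Theorem \ref{T1}.

\section{Estimates of the sandwiched resolvents}

After a dilation we may take $b=\frac12$, and from now on we subtract
$\Lambda_0=d/2$ from $H_0$. Then $E=\N$, and we put
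$\Omega=\C\setminus[0,\infty)$. The constants in $\lesssim$ and $\simeq$ depend
only on $d$ and on the exponents. The Schatten classes are denoted by $S_p$.

The projection $P_k$ onto the $k$-th Landau level has a kernel with constant
diagonal $m_k=(4\pi)^{-d}\binom{k+d-1}{d-1}\simeq(1+k)^{d-1}$. For a sequence
$f=(f_k)$ of functions on $\R$, let $\Op(f)=\sum_kP_k\otimes f_k(D_t)$. The
next lemma is a variant of the Kato-Seiler-Simon inequality
\cite[Theorem 4.1]{Si}.

\begin{lem}\label{KSS}
If $1\le q_0\le p_0<\infty$ and $f_k\ge0$, then
\[
\big\||V|^{1/2}\Op(f)^{1/2}\big\|_{S_{2p_0}}^{2p_0}
\le\|V\|_{q_0,p_0}^{p_0}\sum_km_k\|f_k\|_{q_0}^{p_0}.
\]
\end{lem}

\begin{proof}
The bilinear map $(W,g)\mapsto W\Op(g)$ satisfies
\begin{gather*}
\|W\Op(g)\|_{S_2}^2\le\|W\|_2^2\sum_km_k\|g_k\|_2^2,\qquad
\|W\Op(g)\|\le\|W\|_{2,\infty}\sup_k\|g_k\|_2,\\
\|W\Op(g)\|\le\|W\|_\infty\sup_k\|g_k\|_\infty .
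\end{gather*}
For the first bound, integrate the square of the kernel. For the second,
replace $W$ by $\sup_X|W(X,t)|$, which commutes with the $P_k$, and use the
Hilbert-Schmidt norm on $L^2(\R)$. The third is obvious. These are the cases
$(q_0,p_0)=(1,1)$, $(1,\infty)$, $(\infty,\infty)$, and complex interpolation
\cite{BL} gives the others.
\end{proof}

In particular, since $\kappa_1>d$,
\begin{equation}\label{form}
\big\||V|^{1/2}(H_0+T)^{-1/2}\big\|_{S_{2p}}^{2p}
\lesssim T^{d-\kappa_1}\|V\|_{q_1,p}^p,\qquad T\ge1 .
\end{equation}
So $V$ is relatively form compact. Moreover, the operators with potentials
$V\one_{\{|V|+|\mathbf x|\le n\}}$ converge to $H$ in the norm resolvent sense.
Discrete eigenvalues and their multiplicities are stable under this
convergence \cite[Chapter IV]{Ka}, and $\omega$ is continuous on $\Omega$.
Therefore \emph{we may assume that $V$ is bounded with compact support.}

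For $z\in\Omega$ let $K(z)=e^{i\arg V}|V|^{1/2}(H_0-z)^{-1}|V|^{1/2}$. Fix
$R\ge2$, put $\Omega_R=\{z\in\Omega:|z|\le R\}$, and write
$\zeta_k=\sqrt{z-k}=\xi_k+i\eta_k$ with $\eta_k>0$. Then
\begin{equation}\label{zeta}
|\zeta_k|^2\ge\rho(z),\qquad
2|\zeta_k|\eta_k\ge|\zeta_k^2-\xi_k^2|\ge\delta(z).
\end{equation}
We split $(H_0-z)^{-1}=Q_++Q_-+Q_\infty$, where
\[
Q_\pm=\sum_{k\le2R}\frac1{2\zeta_k}\,P_k\otimes(\pm D_t-\zeta_k)^{-1}
\]
and $Q_\infty$ is the part of the resolvent with $k>2R$. Accordingly
$K=K_++K_-+K_\infty$. The kernel of $(\pm D_t-\zeta_k)^{-1}$ is
$ie^{i\zeta_k|t-t'|}\one_{\{\pm(t-t')>0\}}$. We also need
\[
B_\pm=|V|^{1/2}|Q_\pm|^{1/2},\quad M=|Q_+|^{1/2}V|Q_-|^{1/2},\quad
\Sigma_{r_0}(z)=\sum_{k\le2R}m_k|\zeta_k|^{-r_0}.
\]
There are contractions $U_\pm$ such that
\begin{equation}\label{fact}
K_\pm=e^{i\arg V}B_\pm U_\pm B_\pm^*,\qquad
K_+K_-=e^{i\arg V}B_+U_+MU_-B_-^* .
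\end{equation}

The symbols of $|Q_\pm|$ are $g_k(\pm\xi)$, where
$g_k(\xi)=|2\zeta_k(\xi-\zeta_k)|^{-1}$. By \eqref{zeta},
$\|g_k\|_\infty\le1/\delta(z)$ and
$\|g_k\|_{q_0}\lesssim|\zeta_k|^{-1/q_0}\delta(z)^{1/q_0-1}$ for $q_0>1$.
Hence $\|B_\pm\|^2$ and $\|M\|$ are at most $\|V\|_\infty/\delta(z)$, and Lemma
\ref{KSS} gives, for $1<q_0\le p_0<\infty$,
\begin{equation}\label{B}
\|B_\pm\|_{S_{2p_0}}^{2p_0}+\|M\|_{S_{p_0}}^{p_0}\lesssim
\delta(z)^{p_0/q_0-p_0}\,\Sigma_{p_0/q_0}(z)\,\|V\|_{q_0,p_0}^{p_0}.
\end{equation}
Clearly $\Sigma_{r_0}(z)\lesssim R^d\rho(z)^{-r_0/2}$. For $z\in\Omega_R$ we have
more precisely
\begin{equation}\label{Sigma}
\Sigma_{r_0}(z)\lesssim R^{d-1+(1-r_0/2)_+}(\log R)\,(1+\rho(z))\,
\rho(z)^{-r_0/2},
\end{equation}
because $2|z-k|\ge\rho(z)\big(1+|k-\re z|/(1+\rho(z))\big)$. Finally
$|\xi^2+k-z|\ge(\xi^2+k+R)/3$ for $k>2R$, so \eqref{form} gives
\begin{equation}\label{high}
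\|K_\infty(z)\|_{S_p}^p\lesssim R^{d-\kappa_1}\mathcal N,\qquad z\in\Omega_R .
\end{equation}

For a bounded operator $T$ with singular values (approximation numbers)
$s_n(T)$, put $\Psi(T)=\sum_n\log_+s_n(T)$. If the non-zero spectrum of $T$
consists of discrete eigenvalues $\lambda_n(T)$, put
$\Psi_e(T)=\sum_n\log_+|\lambda_n(T)|$. The inequalities of Weyl, Fan and Horn
\cite[Chapter 1]{Si} give
\begin{equation}\label{Psi}
\begin{gathered}
\Psi_e(T)\le\Psi(T),\qquad\Psi(S+T)\le2\Psi(2S)+2\Psi(2T),\\
\Psi(ST)\le\Psi(S)+\Psi(T).
\end{gathered}
\end{equation}
The first one follows by restriction to finite-dimensional invariant
subspaces, and we need the last one only for compact operators. Moreover
$\Psi(STS')\le\Psi(\|S\|\|S'\|T)$, $\Psi(T)=0$ if $\|T\|\le1$, and
$\Psi(T)\le\|T\|_{S_{p_0}}^{p_0}$ for all $p_0\ge1$.

\begin{lem}\label{volterra}
Let $z\in\Omega$, $0\le\delta\le\delta(z)$, $0<\rho\le\rho(z)$, $L\ge1$ and
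$r_0>1$. Let $v\ge0$ be a bounded function on $\R$ with $\int v=1$, and put
\[
\phi(t)=L\int_{-\infty}^tv,\qquad
\widetilde K_\pm=e^{\mp\phi}K_\pm e^{\pm\phi},\qquad
\Theta(t)=\delta+L\sqrt\rho\,v(t).
\]
Let $c=1/256$ and $\mathcal B=\{|V|>c\,\Theta\}$. If $v>0$ almost everywhere on
$\mathcal B$, then
\[
\Psi(64\widetilde K_\pm)\lesssim L^{1-r_0}\,\Sigma_{r_0}(z)
\int_{\mathcal B}|V|^{r_0}v^{1-r_0}\,d\mathbf x .
\]
\end{lem}

\begin{proof}
By reflection in $t$ it suffices to treat $\widetilde K_+$. Let
$T_k=(D_t-\zeta_k-i\phi')^{-1}$ and
\[
\widetilde Q=e^{-\phi}Q_+e^\phi=\sum_{k\le2R}\frac{P_k\otimes T_k}{2\zeta_k},
\qquad\widehat Q=\sum_{k\le2R}\frac{P_k\otimes T_k}{2|\zeta_k|}.
\]
Write $|V|^{1/2}=W_0+W_1$ with $W_1=|V|^{1/2}\one_{\mathcal B}$, so that
$W_0^2\le c\,\Theta$. Denote by $J$ the right side of the asserted bound.

(i) We show that $\|W_1QW_1\|_{S_{r_0}}^{r_0}\lesssim J$ for
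$Q\in\{\widetilde Q,\widehat Q\}$. Let $\psi=\phi/L$. The kernel of $T_k$ is
\[
\int_\R e^{i(\xi_k+\tau\eta_k)(t-t')}\,
ie^{-L(\psi(t)-\psi(t'))}\one_{\{t>t'\}}\,\frac{d\tau}{\pi(1+\tau^2)} ,
\]
and $t>t'$ is equivalent to $\psi(t)>\psi(t')$ for almost all $t,t'$ in
$\{v>0\}$. So $W_1QW_1$ is an average over $\tau$ of the operators
$Y\mathcal J_\tau\Op(f)\mathcal J_\tau^*Y$, where $Y=W_1v^{-1/2}$,
$|f_k(\xi)|=|2\zeta_k(\xi-iL)|^{-1}\one_{\{k\le2R\}}$, and
\[
(\mathcal J_\tau u)(\cdot,t)=v(t)^{1/2}\sum_ke^{i(\xi_k+\tau\eta_k)t}
P_k\,u(\cdot,\psi(t)).
\]
Since $\psi$ maps $v\,dt$ to the Lebesgue measure of $[0,1]$,
$\mathcal J_\tau$ is a contraction. The bound
\[
\|Y\mathcal J_\tau\Op(g)\|_{S_{2r_0}}^{2r_0}\le
\Big(\int|Y|^{2r_0}v\,d\mathbf x\Big)\sum_km_k\|g_k\|_{2r_0}^{2r_0}
\]
holds for $r_0=1$, by integration of the squared kernel, and its version for
$r_0=\infty$ is obvious. By interpolation it holds for all $r_0$. Take
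$g_k=|f_k|^{1/2}$ and use $\int|\xi-iL|^{-r_0}d\xi\simeq L^{1-r_0}$.

(ii) We have $\im T_k=T_k^*(\eta_k+\phi')T_k=T_k(\eta_k+\phi')T_k^*$, and
$\Theta\le2|\zeta_k|(\eta_k+\phi')$ by \eqref{zeta}. Hence
\[
Q^*\Theta Q\le\im\widehat Q,\qquad Q\Theta Q^*\le\im\widehat Q,\qquad
Q\in\{\widetilde Q,\widehat Q\}.
\]
Thus $T=\Theta^{1/2}\widehat Q\Theta^{1/2}$ satisfies $T^*T\le\im T$, so that
$\|T\|\le1$. It follows that $\|\Theta^{1/2}\widetilde Q\Theta^{1/2}\|\le1$ and
$\|W_0\widetilde QW_0\|\le c$. It also follows that
\[
\|W_0\widetilde QW_1\|_{S_{2r_0}}^2+\|W_1\widetilde QW_0\|_{S_{2r_0}}^2
\le\|W_1\widehat QW_1\|_{S_{r_0}} .
\]
By \eqref{Psi}, $\Psi(64\widetilde K_+)\le4\sum_{i,j}\Psi(256\,W_i\widetilde QW_j)$.
The term $i=j=0$ vanishes, and the others are $\lesssim J$ by (i).
\end{proof}

The operator $M$ couples the two directions of motion. On average over
$\re z$, it is smaller than \eqref{B} indicates.

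\begin{lem}\label{average}
Let $1<q_0<p_0<\infty$ and $r_0=p_0/q_0$. There is $\alpha_0>0$ with the
following property. If $0<|y|\le\rho$ and $I\subset(0,\infty)$ is an interval
with $|I|\le\rho$ and $\dist(I,\Z)\ge\rho/2$, then
\[
\frac1\rho\int_I\|M(x+iy)\|_{S_{p_0}}^{p_0}dx\lesssim
R^{d+1}\Big(\frac{|y|}\rho\Big)^{\alpha_0}|y|^{r_0-p_0}\rho^{-r_0/2}\,
\|V\|_{q_0,p_0}^{p_0}.
\]
\end{lem}

\begin{proof}
The adjoint of $M(z)$ is the operator $M(\bar z)$ built from $\overline V$, so
we may assume $y>0$. By \eqref{B}, the bound holds with $\alpha_0=0$ for all
exponents $1<q_0\le p_0<\infty$. We prove it with $\alpha_0=\frac13$ for
$q_0=p_0=2$. This suffices: the point $(1/q_0,1/p_0)$ is interior to a segment
from $(\frac12,\frac12)$ to another admissible point, and we can interpolate
the linear map $V\mapsto M$ with values in $L^{p_0}(I,dx/\rho;S_{p_0})$.

Let $\widehat V$ be the Fourier transform of $V$ in $t$. Since
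$\|P_k\widehat V(\cdot,\tau)\|_{S_2}^2=m_k\|\widehat V(\cdot,\tau)\|_2^2$,
\[
\|M\|_{S_2}^2\lesssim\sum_{k,l\le2R}m_k\int(g_k*g_l)(\tau)\,
\|\widehat V(\cdot,\tau)\|_2^2\,d\tau .
\]
So it is enough to show, for all $k,l,\tau$, that
\begin{equation}\label{conv}
\rho^{-1}\int_I(g_k*g_l)(\tau)\,dx\lesssim y^{-2/3}\rho^{-5/6}.
\end{equation}
If $k$ and $l$ lie to the right of $I$, then $\eta_k\simeq|\zeta_k|$ and
$\eta_l\simeq|\zeta_l|$, so that
$g_k*g_l\le\|g_k\|_2\|g_l\|_2\lesssim\rho^{-3/2}$, which gives \eqref{conv}.
Otherwise let $k$, say, lie to the left of $I$. From
$|\xi-\zeta_k|\ge\eta_k^{1/3}|\xi-\xi_k|^{2/3}$, the same bound for $l$, and
\eqref{zeta}, we get
\[
(g_k*g_l)(\tau)\lesssim y^{-2/3}|\zeta_k\zeta_l|^{-2/3}
|\tau-\xi_k-\xi_l|^{-1/3}.
\]
On $I$, the moduli $|\zeta_k|,|\zeta_l|\gtrsim\sqrt\rho$ vary by bounded
factors. Moreover $\partial_x\xi_k=\xi_k/(2|\zeta_k|^2)\gtrsim1/|\zeta_k|$ and
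$\partial_x\xi_l>0$. Therefore
$\int_I|\tau-\xi_k-\xi_l|^{-1/3}dx\lesssim|\zeta_k|^{1/3}\rho^{2/3}$, and
\eqref{conv} follows.
\end{proof}

\section{Preliminaries}

Since $\kappa_1-d+\alpha>\frac12$, we can fix $\beta\in(\frac12,\frac34]$ with
$\beta<\kappa_1-d+\alpha$. Let $\mathcal S$ be the sector
$|\arg(-z)|\le\pi/(2\beta)$. In it, $\delta(z)\simeq\rho(z)\simeq|z|$.

\subsection{About the determinant}

Fix an integer $m>p$ with $(m-p)(\kappa_1-d)\ge p(\alpha+2)$, and put
\[
f(z)=\det\big(I-(-K(z))^m\big),\qquad u=\log|f| .
\]
The function $f$ is the product of the regularized determinants
$\det_m(I+\epsilon K(z))$ over the $m$-th roots of unity $\epsilon$. These are
holomorphic in $\Omega$, and the zeros of $\det_m(I+K)$, with their orders, are
the points of $\sigma_d(H)$, with their algebraic multiplicities
\cite[Sections 3 and 4]{Fr}. So $f$ vanishes on $\sigma_d(H)$ at least to
these orders.

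\begin{lem}\label{det}
For $z\in\Omega$,
\begin{equation}\label{u1}
u_+(z)\le\int_\R\Psi_e\big(e^{-\tau}K(z)\big)\,
\frac{m^2e^{m\tau}}{(1+e^{m\tau})^2}\,d\tau .
\end{equation}
For $z\in\mathcal S$ with $|z|\ge1$,
\begin{equation}\label{u2}
u_+(z)\lesssim|z|^{d-\kappa_1-\alpha}\,\mathcal N\mathcal E^\alpha .
\end{equation}
Moreover $u(z)=O(|z|^{-2})$ as $z\to\infty$ in $\mathcal S$.
\end{lem}

\begin{proof}
We have $u_+\le\sum_n\log(1+|\lambda_n(K)|^m)$. This sum equals the integral
in \eqref{u1}, because the last factor there is the second derivative of
$\log(1+e^{m\tau})$. By Weyl's inequality the sum is also at most
\[
\sum_n\log(1+s_n(K)^m)\lesssim\|K\|_{S_p}^p\min(1,\|K\|)^{m-p}.
\]
In $\mathcal S$ we have $|\xi^2+k-z|\gtrsim\xi^2+k+|z|$. Hence
$\|K\|\lesssim\|V\|_\infty/|z|$, and
$\|K\|_{S_p}^p\lesssim|z|^{d-\kappa_1}\|V\|_{q_1,p}^p$ by \eqref{form}. Thus
$\min(1,\|K\|)\lesssim\min(1,\mathcal E/|z|)^{(\kappa_1-d)/p}$, which gives
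\eqref{u2}. For large $z$, $|u|\lesssim\|K\|_{S_p}^m=O(|z|^{-2})$.
\end{proof}

\subsection{About the subharmonic weight}

\begin{lem}\label{weight}
There is a constant $C_1$ such that, for each $R\ge2$, there is a uniformly
continuous subharmonic function $w\ge0$ on $\C$, vanishing on $[0,\infty)$,
with the following properties.

\textup{(i)} $w\lesssim\omega$ in $\Omega$, and $w\gtrsim\omega$ for
$|z|\le R/C_1$.

\textup{(ii)} For $|z|\ge R/4$, $w$ is Lipschitz, vanishes outside $\mathcal S$,
and satisfies $w\lesssim R^{\kappa-\beta}|z|^\beta$.
\end{lem}

\begin{proof}
Write $z=x+iy$ and $R_0=R/C_1$. Let
$\varrho=(y^2+\pi^{-2}\sin^2\pi x)^{1/2}$, so that $\varrho\simeq\dist(z,\Z)$.
For large constants $A$ and $N$, put
\[
w_0=|y|^s\varrho^\theta\Big(A+\log\frac\varrho{|y|}\Big)^a,\qquad
g(x)=\Big(1-\frac x{2R_0}\Big)_+^N .
\]
The function $w_0$ extends continuously by $0$ to $\R$, and
$w_0\lesssim\varrho^\kappa$.

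We claim that $w_0g$ is subharmonic. As it is continuous, non-negative and
even in $y$, it suffices to check this where $y>0$ and $g>0$. Let
$\Phi=\log w_0$. Since $g''/g=(1-1/N)(g'/g)^2$, minimizing over $g'/g$ gives
\begin{equation}\label{lap}
\frac{\Delta(w_0g)}{w_0g}\ge\Delta\Phi+\Phi_y^2-\frac{\Phi_x^2}{N-1}.
\end{equation}
Put $\tau=y^2/\varrho^2$ and $\chi=\cos^2\pi x$, both in $[0,1]$. One computes
$\varrho_x^2=(1-\tau)\chi$ and $y^2\Delta\log\varrho=-2\tau^2(1-\chi)$. So, if
$a=0$,
\begin{gather*}
y^2\Phi_x^2=\theta^2\tau(1-\tau)\chi,\\
\Xi:=y^2(\Delta\Phi+\Phi_y^2)=(s+\theta\tau)^2-s-2\theta\tau^2(1-\chi).
\end{gather*}
If $\theta\ge0$, then $\Xi\ge s(s-1)+2\theta\tau\chi$. If $\theta<0$, then
$\Xi\ge\kappa^2-s$. When $s=1$ we have $a=0$ and $\theta\ge0$, and the right
side of \eqref{lap} is non-negative for $N\ge2+\theta$. When $s>1$ we have
$2\kappa=p+s-1\ge s+1>2\sqrt s$, so $\Xi$ is bounded below by a positive
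constant. In this case the logarithmic factor changes $y\nabla\Phi$ and
$y^2\Delta\Phi$ by $O(1/A)$. Taking $A$ and $N$ large proves the claim.

Since $\kappa\ge1$, the function $w_1=w_0g+(-x)_+^\kappa$ is subharmonic. It
satisfies $w_1\lesssim\omega$ for $|z|\le R$ and $w_1\gtrsim\omega$ for
$|z|\le R_0$. For $x\ge0$ this follows from $\delta(z)=|y|$ and
$\varrho\simeq\rho(z)$. For $x<0$ we have $\omega(z)=|z|^\kappa$, and one
considers the cases $|x|\ge|y|$ and $|x|<|y|$.

Finally, $\Gamma=(\re(-z)^\beta-R_0^\beta)_+$ is subharmonic on $\C$ and is
supported in $\mathcal S\cap\{|z|\ge R_0\}$. If $C_1$ is large, then
$\Gamma\ge R_0^\beta$ on $\{|z|\ge R/8,\ x\le2R_0\}$, since there
$|\arg(-z)|\le7\pi/12$. As $w_1=0$ for $x\ge2R_0$, there is a constant $C_2$
such that $w_1\le C_2R^{\kappa-\beta}\Gamma$ for $R/8\le|z|\le R/4$. Take
$w=\max(w_1,C_2R^{\kappa-\beta}\Gamma)$ for $|z|<R/4$, and
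$w=C_2R^{\kappa-\beta}\Gamma$ for $|z|>R/8$.
\end{proof}

\section{Bounds on the discrete eigenvalues}

\subsection{Local bound}

We divide $\Omega_R$ into cells. If $q>1$, these are
\[
\mathcal C_{\delta,\rho}=\{z\in\Omega_R:\ \delta\le\delta(z)<2\delta,\
\rho\le\rho(z)<2\rho\},\qquad\delta\le\rho\le R,\quad\delta,\rho\in2^\Z ,
\]
and we let $d\mu=\omega(z)\delta(z)^{-2}dx\,dy$ on $\Omega_R$. A cell has area
$\lesssim\delta\rho R/(1+\rho)$. Hence, with $\mathcal L=\log(e\rho/\delta)$,
\begin{equation}\label{mu}
\mu(\mathcal C_{\delta,\rho})\lesssim
\frac R{1+\rho}\,\delta^{s-1}\rho^{r/2}\mathcal L^a .
\end{equation}
If $q=1$, we use only the value $\delta=0$ and the cells
$\mathcal C_{0,\rho}=\{z\in\Omega_R:\rho\le\rho(z)<2\rho\}$. In this case $\mu$
is any measure on $\Omega_R$ which satisfies \eqref{mu}, with the convention
$\delta^{s-1}=\mathcal L^a=1$.

\begin{prop}\label{local}
For every $\ve>0$,
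$\displaystyle\int\Psi_e(K(z))\,d\mu(z)\lesssim R^{\gamma_0+\ve}\mathcal N$.
\end{prop}

\begin{proof}
Write $V_h=V\one_{\{|V|>h\}}$. If $1\le q_0<q$, $p_0=rq_0$ and $h>0$, then
\begin{equation}\label{mink}
\sum_{\delta\in2^\Z}\delta^{p-p_0}\|V_{h\delta}\|_{q_0,p_0}^{p_0}
\lesssim h^{p_0-p}\|V\|_{q,p}^p .
\end{equation}
Indeed, $\|V\|_{q_0,p_0}^{p_0}$ is the $L^{1/r}(\R)$ quasi-norm of
$\int|V|^{p_0}dX$. This quasi-norm is superadditive on non-negative functions,
and $\sum_\delta\delta^{p-p_0}|V_{h\delta}|^{p_0}\lesssim h^{p_0-p}|V|^p$.

Summing \eqref{mu} gives $\mu(\Omega_R)\lesssim R^\kappa\log R$. Since
$\kappa\le\kappa_1$, \eqref{high} shows that
\begin{equation}\label{highint}
\int\Psi(64K_\infty)\,d\mu\lesssim R^d(\log R)\,\mathcal N .
\end{equation}

(i) \emph{The case $q=p$.} By \eqref{fact} and \eqref{Psi},
$\Psi_e(K)\lesssim\sum_\pm\Psi(2B_\pm)+\Psi(64K_\infty)$. On
$\mathcal C_{\delta,\rho}$, the part of $B_\pm$ that comes from
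$V-V_{\delta/16}$ has norm at most $\frac14$. So, by \eqref{B} with
$q_0=p_0\in(1,p)$, \eqref{Sigma} and \eqref{mu},
\[
\int_{\mathcal C_{\delta,\rho}}\Psi(2B_\pm)\,d\mu\lesssim
R^{d+\frac12}(\log R)\,\mathcal L^a\,\delta^{p-p_0}\|V_{\delta/16}\|_{p_0}^{p_0}.
\]
We sum over $\rho$ using $a<-1$, and over $\delta$ using \eqref{mink}.

(ii) \emph{The case $q<p$: a pointwise bound.} Let $\ve_0>0$ be small and
$N\ge\max(10,2/\ve_0)$ be large. Both are fixed in step (iv). Call a cell
\emph{thin} if $q>1$ and $\rho/\delta\ge R^N$. Put $L=\ve_0\log(\rho/\delta)$
for a thin cell, and $L=1$ for the others. Then $L\ge1$, $L$ is non-decreasing
in $\rho$, and $\mathcal L^a\lesssim(L\log R)^{r-1}$.

Let $c=1/256$ and $n_\delta=\|V_{c\delta}\|_{1,r}$. On
$\mathcal C_{\delta,\rho}$ we use Lemma \ref{volterra} with this $L$ and with
\[
v(t)=\|V_{c\delta}(\cdot,t)\|_{L^r}/n_\delta .
\]
If $n_\delta=0$, any admissible $v$ will do. Note that $0\le\phi\le L$. On a
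cell that is not thin, \eqref{Psi} gives at once
\begin{equation}\label{thick}
\Psi_e(K)\lesssim\sum_\pm\Psi(64\widetilde K_\pm)+\Psi(64K_\infty).
\end{equation}
On a thin cell, put $K'=K_++K_\infty$ and $\ell=8e^{2L}$. Consider the operator
\[
\begin{pmatrix}K'\\ \ell^{-1}I\end{pmatrix}
\begin{pmatrix}I&\ell K_-\end{pmatrix}
=\begin{pmatrix}K'&\ell K'K_-\\ \ell^{-1}I&K_-\end{pmatrix}.
\]
The product in the reverse order is $K$. So this operator has the same
non-zero eigenvalues as $K$, with the same algebraic multiplicities.
Conjugation by $\operatorname{diag}(e^\phi,e^{-\phi})$ turns it into
\[
\begin{pmatrix}\widetilde K_++e^{-\phi}K_\infty e^\phi&
\ell e^{-\phi}(K_+K_-+K_\infty K_-)e^{-\phi}\\
\ell^{-1}e^{2\phi}&\widetilde K_-\end{pmatrix}.
\]
This is a sum of six terms $T_j$, and $\Psi(\sum T_j)\le8\sum\Psi(8T_j)$. The
lower left entry has norm at most $\frac18$ and contributes nothing. In the
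upper right entry we use \eqref{fact}, give each factor $B_\pm$ the
coefficient $e^{-L}$, and apply the product rule in \eqref{Psi}. We obtain
\begin{equation}\label{thin}
\begin{aligned}
\Psi_e(K)&\lesssim\sum_\pm\Psi(64\widetilde K_\pm)+\mathcal D,\\
\mathcal D&=\sum_\pm\Psi(e^{-L}B_\pm)+\Psi(64e^{4L}M)+\Psi(64e^{4L}K_\infty).
\end{aligned}
\end{equation}

(iii) \emph{The main term.} Let $U=|V_{c\delta}|/v$ where $v>0$, and $U=0$
elsewhere. This function does not depend on $\rho$, and
$\int U^rv\,d\mathbf x=n_\delta^r$. Choose $r_0\in(1,r)$ with $r-r_0<\ve$. By
Lemma \ref{volterra}, \eqref{Sigma} and \eqref{mu},
\[
\int_{\mathcal C_{\delta,\rho}}\Psi(64\widetilde K_\pm)\,d\mu\lesssim
R^{\gamma_0+\ve}\,\delta^{s-1}(L\sqrt\rho)^{r-r_0}
\int_{\{U>cL\sqrt\rho\}}U^{r_0}v\,d\mathbf x .
\]
When $\rho$ doubles, $L\sqrt\rho$ is multiplied by at least $\sqrt2$. So the
sum over $\rho$ is $\lesssim R^{\gamma_0+\ve}\delta^{s-1}n_\delta^r$. If $q=1$,
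this is $R^{\gamma_0+\ve}\|V\|_{1,p}^p$, and the proof is complete by
\eqref{thick} and \eqref{highint}. If $q>1$, we sum over $\delta$ by
\eqref{mink} with $q_0=1$, recalling that $s-1=p-r$.

(iv) \emph{The remainder on thin cells.} Here $1<q<p$. Fix $q_0\in(1,q)$ and
$p_0=rq_0$, and write $\vartheta=\delta/\rho$, so that $e^{-L}=\vartheta^{\ve_0}$.
A thin cell has $\rho\le1$, and it is covered by $O(R)$ sets
$\{x\in I,\ \delta\le|y|<2\delta\}$ with $I$ as in Lemma \ref{average}.

Let $h=e^{-4L}/128$. By the operator norm bounds on $B_\pm$ and $M$, the part
$V-V_{\delta/4}$ does not contribute to the first term of $\mathcal D$, nor
$V-V_{h\delta}$ to the second. Hence \eqref{B}, Lemma \ref{average} and
\eqref{high} give
\begin{multline*}
\int_{\mathcal C_{\delta,\rho}}\mathcal D\,d\mu\lesssim R^{d+2}\mathcal L^a\Big(
e^{-2p_0L}\delta^{p-p_0}\|V_{\delta/4}\|_{q_0,p_0}^{p_0}\\
+e^{4p_0L}\vartheta^{\alpha_0}\delta^{p-p_0}\|V_{h\delta}\|_{q_0,p_0}^{p_0}
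+e^{4pL}\vartheta^{s-1}\rho^\kappa\mathcal N\Big).
\end{multline*}
By \eqref{mink}, the sum over the thin cells with a given $\vartheta$ is
\[
\lesssim R^{d+2}\log^a(e/\vartheta)\,\big(\vartheta^{2p_0\ve_0}
+\vartheta^{\alpha_0-4p\ve_0}+\vartheta^{s-1-4p\ve_0}\big)\,\mathcal N .
\]
Take $\ve_0=\min(\alpha_0,s-1)/(8p)$, so that the three exponents are positive.
For $N$ large, the sum over dyadic $\vartheta\le R^{-N}$ is then
$\lesssim\mathcal N$. With \eqref{highint}, \eqref{thick}, \eqref{thin} and step
(iii), this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $w$ be given by Lemma \ref{weight}, and let $\eta>0$. Convolving
$(w-\eta)_+$ with a sufficiently narrow radial mollifier, we get a smooth
subharmonic function $w_\eta$ with
\[
(w-\eta)_+\le w_\eta\le(w-\eta/2)_+ .
\]
Its support lies in $\Omega$. Put $d\nu=(2\pi)^{-1}\Delta w_\eta\,dx\,dy$.
Testing against a cut-off function shows that, for every disc $D(z,h)$,
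\begin{equation}\label{riesz}
\nu(D(z,h))\lesssim\sup_{D(z,2h)}w .
\end{equation}

The distribution $\Delta u/2\pi$ is the counting measure of the zeros of $f$.
We apply it to $w_\eta$ multiplied by a smooth cut-off at $|z|\simeq T$. By
Lemma \ref{weight}(ii) and the decay of $u$ in $\mathcal S$, the terms containing
derivatives of the cut-off tend to $0$ as $T\to\infty$. Hence
\begin{equation}\label{green}
\sum_{\lambda\in\sigma_d(H)}(w(\lambda)-\eta)_+\le\int u_+\,d\nu .
\end{equation}

For $T\ge R/2$ we have $\nu(\{|z|\le2T\})\lesssim R^{\kappa-\beta}T^\beta$, by
\eqref{riesz}. We use \eqref{u2} on dyadic annuli. Since
$\beta<\kappa_1-d+\alpha$ and $\kappa\le\kappa_1$, we find
\begin{equation}\label{far}
\int_{|z|>R/2}u_+\,d\nu\lesssim R^d\,\mathcal N\mathcal E^\alpha .
\end{equation}

Next we show that
\begin{equation}\label{near}
\int_{|z|\le R/2}u_+\,d\nu\lesssim\int u_+\,d\mu
\end{equation}
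for a measure $\mu$ as in Proposition \ref{local}. Let first $q=1$. The cell
$\mathcal C_{0,\rho}$ is covered by $O(R/(1+\rho))$ discs of radius
$\simeq\rho$ with centres in $\N$. On the doubled discs,
$w\lesssim\rho^\kappa=\rho^{r/2}$. By \eqref{riesz}, the restriction of $\nu$ to
$\Omega_R$ satisfies \eqref{mu}, and we take it as $\mu$. Let now $q>1$. Since
$u_+$ is subharmonic, $u_+(z)$ is at most its mean over $D(z,\delta(z)/10)$. By
Fubini's theorem, the left side of \eqref{near} is
\[
\lesssim\int_{\Omega_R}u_+(z)\,\delta(z)^{-2}\,
\nu\big(D(z,\delta(z)/9)\big)\,dx\,dy ,
\]
and $\nu(D(z,\delta(z)/9))\lesssim\omega(z)$ by \eqref{riesz}. This proves
\eqref{near}.

We now use \eqref{u1}, and Proposition \ref{local} for the potentials
$e^{-\tau}V$. As $m>p$,
\[
\int u_+\,d\mu\lesssim R^{\gamma_0+\ve}\mathcal N\int_\R
\frac{e^{(m-p)\tau}}{(1+e^{m\tau})^2}\,d\tau\lesssim R^{\gamma_0+\ve}\mathcal N .
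\]
We combine this with \eqref{green}, \eqref{far} and \eqref{near}, let
$\eta\to0$, and use Lemma \ref{weight}(i). The result is
\[
\sum_{\lambda\in\sigma_d(H),\ |\lambda|\le R/C_1}\omega(\lambda)\lesssim
R^{\gamma_0+\ve}\,\mathcal N(1+\mathcal E)^\alpha .
\]
Choosing $\ve<\gamma-\gamma_0$ and summing over $R=2,4,8,\dots$ with the weights
$R^{-\gamma}$, we obtain \eqref{main2}. \qed

\section{About optimality}

Let $v$ be a bounded function on $\R$ with compact support, and let $Z(v)$ be
the set of eigenvalues of $D_t^2+v$ in the upper half-plane $\C_+$. Let $\chi_A$
be the indicator function of the polydisc $\{X:\max_j(x_j^2+y_j^2)<A^2\}$, and
put $V_A=\chi_A(X)v(t)$.

\begin{lem}\label{transfer}
For every continuous $\Phi\ge0$ on $\C_+$,
\[
\liminf_{A\to\infty}A^{-2d}\sum_{\lambda\in\sigma_d(H_0+V_A)\cap\C_+}
\Phi(\lambda)\ \gtrsim\ \sum_{k\in\N}m_k\sum_{\lambda\in Z(v)}\Phi(k+\lambda).
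\]
\end{lem}

\begin{proof}
The operators $H_0$, $v$ and $V_A$ preserve the subspace $\mathcal H_n$ on which
the angular momenta in the $d$ planes equal $n=(n_1,\dots,n_d)\in\N^d$. In
polar coordinates, $H_{0,\perp}$ acts there as
\[
\sum_j\Big(-\partial_{r_j}^2-r_j^{-1}\partial_{r_j}
+\big(n_j/r_j-r_j/4\big)^2\Big).
\]
Each summand has the simple eigenvalues $\frac12+\N$. So on $\mathcal H_n$ the
pair $(H_0,H_0+v)$ is unitarily equivalent to the direct sum of the pairs
$(D_t^2+k,D_t^2+v+k)$, the $k$-th being repeated $\binom{k+d-1}{d-1}$ times.
This model does not depend on $n$, and the spectrum of its second operator in
$\C_+$ is discrete.

If $n_j\le A^2/8$ and $r_j\ge A$, then $r_j/4-n_j/r_j\ge A/8$. Hence, for
$\max_jn_j\le A^2/8$, we have $1-\chi_A\le64A^{-2}(H_0+d/2)$ on $\mathcal H_n$,
and so
\[
\big\|(V_A-v)(H_0+d/2)^{-1/2}\big|_{\mathcal H_n}\big\|\le8\|v\|_\infty/A .
\]
Take finitely many of the points $k+\lambda$, and small disjoint discs around
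them. For large $A$, uniformly in these $n$, the Riesz projections of $H_0+V_A$
and of $H_0+v$ on $\mathcal H_n$ for these discs have the same ranks. There are
at least $(A^2/8)^d$ such $n$, and the lemma follows.
\end{proof}

Part (i) of the next lemma is a version of the example of \cite{BS}.

\begin{lem}\label{oneD}
There are $c_0,C_0>0$ such that, for $0<\delta\le c_0\rho$, the set $Z(v)$ has at
least $c_0\ell\sqrt\rho$ points in the rectangle
\[
\Pi_{\delta,\rho}=\{\rho/2<\re\lambda<2\rho,\ \delta/2<\im\lambda<2\delta\}
\]
in each of the following cases:

\textup{(i)} $v=i\delta\one_{\{|t|<\ell\}}$ and
$\ell\ge C_0\sqrt\rho\,\delta^{-1}\log(\rho/\delta)$;

\textup{(ii)} $v=i\delta\one_{\{|t|<\ell\}}+\rho\one_{\{\ell<|t|<\ell+\rho^{-1/2}\}}$
and $\ell\ge C_0\sqrt\rho\,\delta^{-1}$.
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$. For $\varkappa$ near $1$, let
$\lambda=\varkappa^2+i\delta$ and $\zeta=\sqrt\lambda$, with $\zeta$ near $1$.
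Let $\varphi$ solve $-\varphi''+v\varphi=\lambda\varphi$ on $t>\ell$, with
$\varphi=e^{i\zeta(t-\ell)}$ for large $t$, and put
$Y(\zeta)=\varphi'(\ell)/(i\varphi(\ell))$. In case (i), $Y(\zeta)=\zeta$. In
case (ii), $Y$ is a fixed function, holomorphic near $1$. There
$Y(1)=(1+i)/2$, because for $\zeta=1$ the solution is affine on
$(\ell,\ell+1)$.

If $\im\lambda>0$, then $\cos\varkappa t$ on $(-\ell,\ell)$ extends to an even
eigenfunction as soon as
\[
e^{2i\varkappa\ell}=\Upsilon(\varkappa):=
\frac{\varkappa+Y(\zeta)}{\varkappa-Y(\zeta)} .
\]
In case (i), $\Upsilon=i(\varkappa+\zeta)^2/\delta$. So, on a fixed disc
$|\varkappa-1|\le\ve_1\le\frac1{10}$ and for small $\delta$, $\Upsilon$ has a
holomorphic logarithm. It is $O(\log(1/\delta))$ in case (i) and $O(1)$ in case
(ii). In both cases $|\log\Upsilon|/(2\ell)\le\delta/10<\ve_1/2$, if $C_0$ is
large and $c_0$ is small.

For each integer $n$ with $|\pi n/\ell-1|\le\ve_1/2$, Rouch\'e's theorem gives a
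solution of $\varkappa=\pi n/\ell-\frac i{2\ell}\log\Upsilon(\varkappa)$ in the
disc. It satisfies $|\im\varkappa|\le\delta/10$, so that
$\lambda\in\Pi_{\delta,1}$. Distinct $n$ give distinct $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\|V_A\|_{q,p}^p=(\pi A^2)^d\|v\|_q^p$. The potentials $v$ used below
satisfy $\|v\|_\infty\le\frac14$, and they are constant on each of at most
three intervals of length at least $1$. So $\|v\|_p\lesssim\|v\|_q$. With
constants that now depend on $\tilde\omega$ and on \eqref{hyp}, Lemma
\ref{transfer} gives
\begin{equation}\label{test}
\sum_km_k\sum_{\lambda\in Z(v)}
\frac{\tilde\omega(\delta(k+\lambda),\rho(k+\lambda))}{(1+|k+\lambda|)^\gamma}
\lesssim\|v\|_q^p .
\end{equation}
For $\frac1q=\frac1p+\frac12$, take $F=\chi_A|v|^{q/p}$ and $G=|v|^{q/2}$. Then
$|V_A|=FG$ and $\mathcal K\simeq A^{2d}\|v\|_q^p$. So \eqref{test} also follows
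from the bound by $C\mathcal K$.

(i) Let $\rho\le\frac14$ and $\delta\le c_0\rho$. For
$\lambda\in\Pi_{\delta,\rho}$ we have $\delta(k+\lambda)\simeq\delta$ and
$\rho(k+\lambda)\simeq\rho$. Use Lemma \ref{oneD}(i) if $q>1$ and Lemma
\ref{oneD}(ii) if $q=1$, with the smallest $\ell$ allowed. Then
$\|v\|_q^p\simeq\delta^p\ell^r$ in both cases, and \eqref{test} gives
\[
\tilde\omega(\delta,\rho)\sum_k(1+k)^{d-1-\gamma}\lesssim
\delta^p\ell^{r-1}\rho^{-1/2}\simeq\omega(\delta,\rho).
\]
Thus $\gamma>d$, and by regularity $\tilde\omega\lesssim\omega$ for all
$\delta\le\rho\le1$.

It remains to prove $\gamma\ge d+1-r/2$ when $r<2$, in which case $q>1$. Use
Lemma \ref{oneD}(i) with $\delta=\frac14$, $\rho$ large and
$\ell\simeq\sqrt\rho\log\rho$. The terms of \eqref{test} with $k\le\rho$ and
$\lambda\in\Pi_{\delta,\rho}$ contribute $\gtrsim\ell\rho^{d+\frac12-\gamma}$,
while $\|v\|_q^p\simeq\ell^r$. Let $\rho\to\infty$.

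(ii) Let $q=p$ and $v=i\delta\one_{\{|t|<\ell\}}$, so that
$\|v\|_p^p=2\ell\delta^p$. For large $\ell$, Lemma \ref{oneD}(i) applies
simultaneously to any finite set of values $\rho\in4^\Z$ with
$\rho\ge\delta/c_0$, and the corresponding rectangles are disjoint. Taking
$\delta=\frac14$ and $k\le\rho$, we see that
$\sum_{j\ge0}4^{j(d+\frac12-\gamma)}<\infty$, so $\gamma>d+\frac12$. Taking $k=0$
and $\delta/c_0\le\rho\le\frac14$, we get
$\sum_\rho\sqrt\rho\,\tilde\omega(\delta,\rho)\lesssim\delta^p$. By regularity
this is the asserted integral bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman, E. H. Lieb, \emph{On semi-classical bounds for
eigenvalues of Schr\"odinger operators}, Phys. Lett. A 66 (1978), 427--429.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer,
1976.

\bibitem{Bo} S. B\"ogli, \emph{Improved Lieb-Thirring type inequalities for
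non-selfadjoint Schr\"odinger operators}, arXiv:2111.03938.

\bibitem{BP} S. B\"ogli, S. Petpradittha, \emph{Optimal Lieb-Thirring type
inequalities for Schr\"odinger and Jacobi operators with complex potentials},
arXiv:2510.02288.

\bibitem{BS} S. B\"ogli, F. \v Stampach, \emph{On Lieb-Thirring inequalities for
one-dimensional non-self-adjoint Jacobi and Schr\"odinger operators},
J. Spectr. Theory 11 (2021), 1391--1413.

\bibitem{BGK} A. Borichev, L. Golinskii, S. Kupin, \emph{A Blaschke-type
condition and its application to complex Jacobi matrices}, Bull. London Math.
Soc. 41 (2009), 117--123.

\bibitem{CK} J.-C. Cuenin, C. Kenig, \emph{$L^p$ resolvent estimates for
magnetic Schr\"odinger operators with unbounded background fields},
arXiv:1510.00066.

\bibitem{DHK} M. Demuth, M. Hansmann, G. Katriel, \emph{On the discrete spectrum
of non-selfadjoint operators}, J. Funct. Anal. 257 (2009), 2742--2759.

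\bibitem{Fr} R. L. Frank, \emph{Eigenvalue bounds for Schr\"odinger operators
with complex potentials. III}, Trans. Amer. Math. Soc. 370 (2018), 219--240.

\bibitem{FLLS} R. L. Frank, A. Laptev, E. H. Lieb, R. Seiringer,
\emph{Lieb-Thirring inequalities for Schr\"odinger operators with complex-valued
potentials}, Lett. Math. Phys. 77 (2006), 309--316.

\bibitem{FS} R. L. Frank, J. Sabin, \emph{Restriction theorems for orthonormal
functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J.
Math. 139 (2017), 1649--1691.

\bibitem{GS} L. Golinskii, A. Stepanenko, \emph{Lieb-Thirring and Jensen sums for
non-self-adjoint Schr\"odinger operators on the half-line}, arXiv:2111.09629.

\bibitem{Ha} M. Hansmann, \emph{Variation of discrete spectra for non-selfadjoint
perturbations of selfadjoint operators}, Integral Equations Operator Theory 76
(2013), 163--178.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
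Springer, 1976.

\bibitem{Sa} D. Sambou, \emph{Lieb-Thirring type inequalities for non
self-adjoint perturbations of magnetic Schr\"odinger operators}, J. Funct. Anal.
266 (2014), 5016--5044; arXiv:1301.5169.

\bibitem{Sa2} D. Sambou, \emph{Quantitative bounds on the discrete spectrum of
non self-adjoint quantum magnetic Hamiltonians}, arXiv:1402.2265.

\bibitem{Sa3} D. Sambou, \emph{On eigenvalue accumulation for non-self-adjoint
magnetic operators}, arXiv:1506.06723.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
Amer. Math. Soc., 2005.

\bibitem{Zw} M. Zworski, \emph{Sharp polynomial bounds on the number of
scattering poles}, Duke Math. J. 59 (1989), 311--323.

\end{thebibliography}

\end{document}
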